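\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Res}{Res}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bt}{\mathbf t}
\newcommand{\bq}{\mathbf q}
\newcommand{\sD}{\mathsf D}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Theta classes and Virasoro constraints with target varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the Virasoro constraints for Norbury's $\Theta$-Gromov--Witten invariants of a smooth projective variety $X$. We deduce them, in all genera and for all insertions, from the ordinary Virasoro constraints of $X$, which Liu and Wang have recently announced for every $X$. Semisimplicity is not assumed. The operators are those of Eguchi, Hori, Xiong and Katz with a different dilaton shift. The combination $\sum_k f_kL_{k-1}$ annihilates the potential whenever $\sum_kf_kx^k$ is divisible by the characteristic polynomial of quantum multiplication by $c_1(X)$. As an application, we obtain a recursion which removes every insertion belonging to a simple eigenvalue of this operator.
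\end{abstract}

\maketitle
\tableofcontents
\allowdisplaybreaks

\section{Introduction}

\subsection{The Theta class}
Let $\M_{g,n}$ be the moduli space of stable curves. Norbury \cite{Nor1} used spin curves to construct classes
\[
\Theta_{g,n}\in H^{2(2g-2+n)}(\M_{g,n};\mathbb Q).
\]
He conjectured that their intersection numbers with $\psi$ classes are generated by the Br\'ezin--Gross--Witten (BGW) tau function of the KdV hierarchy. This analogue of Witten's conjecture was proved by Chidambaram, Garcia-Failde and Giacchetto \cite{CGG}. The BGW tau function is characterized by Virasoro constraints \cite{GN}. They differ from the constraints of the Witten--Kontsevich tau function in two ways: the shifted variable is $t_0$ instead of $t_1$, and the equation $L_{-1}$ is absent.

For a smooth projective target $X$, the counterpart of Witten's conjecture is the Virasoro conjecture of Eguchi, Hori, Xiong and Katz (cf.\ \cite{EHX}, \cite{Get}). It holds for targets with semisimple quantum cohomology (\cite{Giv}, \cite{Tel}), for curves \cite{OP}, and for toric bundles over such targets \cite{CGT}. Recent preprints present proofs for complete intersections \cite{OAI} and for all smooth projective varieties \cite{LiuWang}.

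The Theta class can also be coupled to a target. In \cite{Nor2}, Norbury defined the $\Theta$-Gromov--Witten invariants of any $X$ by pulling $\Theta_{g,n}$ back to the moduli space of stable maps. For $X=\mathbb P^1$ he identified the stationary invariants with the Legendre matrix ensemble, and he computed the others by topological recursion, which takes the place of Virasoro constraints in his work. For semisimple targets, Givental's formula expresses the invariants through copies of the BGW tau function, and constraints follow by conjugating those of the factors (cf.\ \cite{Nor1}, \cite{CN}, \cite{Ale}). Guo and Zhang \cite{GZ} treat cohomological field theories with vacuum, including a semisimple deformation of the Theta class. To our knowledge, Virasoro constraints for the $\Theta$-Gromov--Witten invariants of a general target have not been formulated. The purpose of this paper is to find them and to derive them from the ordinary constraints.

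\subsection{Virasoro constraints for $\Theta$-Gromov--Witten invariants}
Let $X$ be a connected smooth complex projective variety of dimension $d$, and let $H=H^*(X;\mathbb C)$, including the odd cohomology. Fix a basis $\phi_\alpha\in H^{p_\alpha,q_\alpha}(X)$ containing the unit $\one$, and put $\mu\phi_\alpha=(p_\alpha-\frac d2)\phi_\alpha$. Let $*$ be the quantum product at a formal point $\tau=\sum_\alpha\tau^\alpha\phi_\alpha$, and let $\nabla_a$ be differentiation in $\tau$ in the direction $a$. The Euler field and its multiplication operator are
\[
E=c_1(X)+\sum_\alpha(1-p_\alpha)\tau^\alpha\phi_\alpha,\qquad U=E*.
\]
We write $E^k=U^k\one$.

Let $\bt(z)=\sum_{k\ge0}t_kz^k$ with $t_k\in H$. For $2g-2+n>0$, let $\St\colon\M_{g,n+l}(X,\beta)\to\M_{g,n}$ forget the map and the last $l$ markings, and set
\[
F^\Theta_{g,n}(\tau,\bt)=\sum_{\beta,l}\frac{Q^\beta}{n!\,l!}\int_{[\M_{g,n+l}(X,\beta)]^{\rm vir}}\St^*\Theta_{g,n}\prod_{i=1}^n\ev_i^*\bt(\psi_i)\prod_{j=n+1}^{n+l}\ev_j^*\tau .
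\]
At $\tau=0$ these are the generating functions of Norbury's invariants. Let $W_\tau$ be the ordinary genus zero two-point descendant correlator at $\tau$. The total potential is
\begin{equation}\label{eq:DTheta}
\mathcal D^\Theta=\exp\Bigg(\frac{W_\tau(\bt-\one,\bt-\one)}{2\hbar^2}+\sum_{2g-2+n>0}\hbar^{2g-2}F^\Theta_{g,n}(\tau,\bt)\Bigg).
\end{equation}

The Virasoro operators $L_m$, $m\ge-1$, of $X$ are recalled in Section~\ref{subsec:vir}. They are differential operators in a variable $\bq$, and they act on the ordinary potential through the shift $\bq=\bt-z\one$. We denote by $L_m^\Theta$ the same operators with the shift
\[
\bq=\bt-\one .
\]
Finally, with $\str$ the supertrace on $H$, define
\begin{equation}\label{eq:cm}
M_m=\sum_{\substack{i+j=m\\ i,j\ge0}}U^i\mu U^j,\qquad
\sigma_m=-\frac14\str(\mu M_m)-\frac18\str\big((M_m\one)*\big).
\end{equation}

\begin{theorem}\label{thm:main}
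Suppose that the Gromov--Witten invariants of $X$ satisfy the Virasoro constraints. Then
\[
\big(L^\Theta_m-\nabla_{E^{m+1}}-\sigma_m\big)\mathcal D^\Theta=0\qquad\text{for all }m\ge-1 .
\]
\end{theorem}

According to \cite[Theorem 1]{LiuWang}, the hypothesis holds for every $X$. With that theorem, all results of this paper apply to every smooth projective variety. The authors of \cite{LiuWang} state that their AI-generated argument has not yet been independently verified by them, and we do not reprove it here. We therefore keep the hypothesis explicit. Nothing else from \cite{LiuWang} is used.

The term $\nabla_{E^{m+1}}$ moves the base point. To obtain equations among Norbury's invariants alone, we take combinations in which it cancels. Let $\tau$ be even. For a polynomial $f(x)=\sum_kf_kx^k$, whose coefficients may depend on $Q$ and $\tau$, put
\[
L_f^\Theta=\sum_kf_kL^\Theta_{k-1}.
\]
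Let $P(x)=\det(x-U)$ be the ordinary characteristic polynomial of $U$ on $H$.

\begin{theorem}\label{thm:closed}
Let $X$ be as in Theorem~\ref{thm:main}, and let $\tau$ be even.
\begin{enumerate}
\item The series $(\mathcal D^\Theta)^{-1}L_f^\Theta\mathcal D^\Theta$ is independent of $\bt$ if and only if $f(U)=0$. In that case it equals $\sum_kf_k\sigma_{k-1}$.
\item If $P$ divides $f$, then $L_f^\Theta\mathcal D^\Theta=0$.
\end{enumerate}
\end{theorem}

Take $\tau=0$, so that $U$ is small quantum multiplication by $c_1(X)$. For a point we have $P(x)=x$, and we recover the BGW constraints $L_m^\Theta$, $m\ge0$. For $\mathbb P^d$ we obtain
\[
\big(L^\Theta_{d+k}-(d+1)^{d+1}Q\,L^\Theta_{k-1}\big)\mathcal D^\Theta=0,\qquad k\ge0 .
\]
Thus the absence of $L_{-1}$ for the BGW tau function is a special case of a general rule. If $L_m$ is viewed as the vector field $x^{m+1}\partial_x$, only vector fields vanishing on the spectrum of $c_1(X)*$ give constraints.

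\subsection{Reconstruction along simple eigenvalues}
Let $\tau$ be zero or the general even point, and extend scalars to an algebraically closed field. Write $H=H_s\oplus H'$, where $H_s$ is spanned by the eigenvectors of $U$ for the simple roots of $P$, and $H'$ is the sum of the other generalized eigenspaces. The descendant invariants above are equivalent, through genus zero data, to the ancestor invariants defined in Section~\ref{subsec:anc}.

\begin{theorem}\label{thm:recon}
Let $X$ be as in Theorem~\ref{thm:main}. An explicit recursion determines all ancestor $\Theta$-Gromov--Witten invariants of $X$ at $\tau$ from $U$, $\mu$, $\one$, the Poincar\'e pairing, and the invariants with $n\ge1$ insertions all of which are ancestors of classes in $H'$. If $P$ has no multiple root, then $U$, $\mu$, $\one$ and the pairing suffice.
\end{theorem}

The theorem makes no claim about the invariants supported on $H'$. When $H'=0$, determination by genus zero data also follows from the Givental--Teleman formula; the recursion given here needs no $R$-matrix.

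For $X$ a point, Kazarian and Norbury \cite{KN} obtained the BGW constraints by translating the Witten--Kontsevich constraints and passing to a singular limit. We use their translation. With a target, the translated constraints contain divergent series of descendants which cannot be removed by taking linear combinations as in \cite{KN}. We show that these series have finite limits inside correlators, and that they produce the derivative $\nabla_{E^{m+1}}$.

Section~\ref{sec:prelim} collects the results that we use. Section~\ref{sec:limit} carries out the limit and proves Theorem~\ref{thm:main}. Section~\ref{sec:closed} proves Theorems~\ref{thm:closed} and \ref{thm:recon} and ends with computations in genus two.

\section{Gromov--Witten invariants and Theta classes}\label{sec:prelim}

\subsection{Gromov--Witten classes}
Our coefficients lie in $\Lambda[[\tau]]$, where $\Lambda$ is the Novikov ring of curve classes modulo torsion. We omit this extension of scalars from the notation. Tensors are contracted by the Koszul sign rule; equivalently, odd insertions are multiplied by auxiliary odd constants. We write $(\,,)$ for the Poincar\'e pairing and $\sum_\alpha\phi_\alpha\otimes\phi^\alpha$ for the class of the diagonal. Thus $\sum_\alpha(\phi_\alpha,A\phi^\alpha)=\str A$ for an even operator $A$. The operator $U$ is self-adjoint and $\mu$ is skew-adjoint.

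The classes
\[
\Omega_{g,n}(a_1,\dots,a_n)=\sum_{\beta,l}\frac{Q^\beta}{l!}\St_*\Bigg(\prod_{i=1}^n\ev_i^*a_i\prod_{j=n+1}^{n+l}\ev_j^*\tau\cap[\M_{g,n+l}(X,\beta)]^{\rm vir}\Bigg)
\]
form a cohomological field theory. Let $\pi\colon\M_{g,n+1}\to\M_{g,n}$ forget the last point, and let $D_i\cong\M_{g,n}$ be its $i$-th section. We have
\begin{equation}\label{eq:cohft}
\begin{aligned}
\Omega_{g,n+1}(a_1,\dots,a_n,\one)&=\pi^*\Omega_{g,n}(a_1,\dots,a_n),\\
\pi_*\Omega_{g,n+1}(a_1,\dots,a_n,a)&=(\nabla_a\Omega_{g,n})(a_1,\dots,a_n),\\
\Omega_{g,n+1}(a_1,\dots,a_n,a)|_{D_i}&=\Omega_{g,n}(a_1,\dots,a*a_i,\dots,a_n).
\end{aligned}
\end{equation}
The degree zero part of $\Omega_{1,n}(a_1,\dots,a_n)$ is $\str\big((a_1*\dots*a_n)*\big)$.

For a system of classes $C=(C_{g,n})$ on the spaces $\M_{g,n}$, define the ancestor potential
\[
\mathcal F^C=\sum_{2g-2+n>0}\frac{\hbar^{2g-2}}{n!}\int_{\M_{g,n}}C_{g,n}\cdot\Omega_{g,n}\big(\bt(\psi_1),\dots,\bt(\psi_n)\big).
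\]
For $C=1$ we write $\mathcal F$. If $h\in H[[z]]$, then $\partial_h$ denotes the derivative with respect to $\bt$ in the direction $h$.

\subsection{Theta classes and kappa classes}
The Theta classes satisfy (cf.\ \cite{Nor1})
\begin{equation}\label{eq:theta}
\Theta_{0,n}=0,\qquad \int_{\M_{1,1}}\Theta_{1,1}=\frac18,\qquad \Theta_{g,n+1}=\psi_{n+1}\,\pi^*\Theta_{g,n}.
\end{equation}
Let $\kappa_i=\pi_*\psi_{n+1}^{i+1}$, and define rational numbers $s_i$ by
\[
\exp\Big(-\sum_{i\ge1}s_iz^i\Big)=\sum_{k\ge0}(-1)^k(2k+1)!!\,z^k .
\]
For an invertible parameter $\eps$, put
\[
v(z)=\sum_{k\ge0}(-1)^k(2k+1)!!\frac{z^k}{\eps^{k+1}},\qquad
K_{g,n}=\eps^{2g-2+n}\exp\Big(\sum_{i\ge1}s_i\eps^{-i}\kappa_i\Big).
\]
The following result was conjectured in \cite{KN}.

\begin{theorem}[Chidambaram, Garcia-Failde and Giacchetto \cite{CGG}]\label{thm:CGG}
Let $n\ge1$ and $2g-2+n>0$. In $H^*(\M_{g,n};\mathbb Q)$, the class $\exp(\sum_is_i\kappa_i)$ vanishes in complex degree greater than $2g-2+n$, and its part of degree $2g-2+n$ is $\Theta_{g,n}$. Equivalently, $K_{g,n}$ is a polynomial in $\eps$ with constant term $\Theta_{g,n}$.
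\end{theorem}

The vanishing fails for $n=0$, so unpointed curves will need a separate argument. We also use two elementary identities:
\begin{equation}\label{eq:v}
\big(\eps+3z+2z^2\partial_z\big)v=1,\qquad v(\psi_{n+1})\,K_{g,n+1}=\pi^*K_{g,n}.
\end{equation}
The first is the recursion for the coefficients of $v$. The second follows from $\kappa_i=\pi^*\kappa_i+\psi_{n+1}^i$, and says that $v$ is the vacuum of $K$ in the sense of \cite{Tel}.

\subsection{Virasoro operators}\label{subsec:vir}
We follow Givental \cite{Giv}. The space $H((z^{-1}))$ carries the symplectic form $\omega(h_1,h_2)=\Res_z(h_1(-z),h_2(z))\,dz$. Let $[h]_+$ be the part of $h$ with nonnegative powers of $z$, and let $[h]_k$ be its coefficient of $z^k$. The quantization of an infinitesimally symplectic operator $T$ is the following operator in $\bq=\sum_{k\ge0}q_kz^k$:
\begin{equation}\label{eq:quant}
\widehat T=\frac{\omega(\bq,T\bq)}{2\hbar^2}+\partial_{[T\bq]_+}+\frac{\hbar^2}{2}\sum\partial_{V'}\partial_{V''},
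\end{equation}
where
\begin{equation}\label{eq:V}
\sum V'\otimes V''=\sum_{s\ge0}\sum_\alpha\phi_\alpha z^s\otimes\big[T\big(\phi^\alpha(-z)^{-s-1}\big)\big]_+ .
\end{equation}
Put $\sD=z\big(z\partial_z+\mu+\tfrac12\big)+c_1(X)\cup$ and $\ell_m=z^{-1}\sD^{m+1}$. The Virasoro operators are
\[
L_m=\widehat{\ell_m}+\frac{\delta_{m,0}}4\str\Big(\frac14-\mu^2\Big),\qquad m\ge-1 .
\]
They satisfy $[L_m,L_k]=(m-k)L_{m+k}$. The constant in $L_0$ agrees with its usual expression in Chern numbers by the Libgober--Wood formula (cf.\ \cite{Get}). Let $\mathcal D$ be the ordinary total descendant potential of $X$. We say that $X$ \emph{satisfies the Virasoro constraints} if $L_m\mathcal D=0$ for all $m\ge-1$, where $\bq=\bt-z\one$.

\subsection{Descendants and ancestors}\label{subsec:anc}
Define $S=\mathrm{Id}+O(z^{-1})$ by $(Sa,b)=(a,b)+W_\tau\big(\frac{a}{z-\psi},b\big)$, and put
\[
\sD_\tau=z\big(z\partial_z+\mu+\tfrac12\big)+U,\qquad \ell^\tau_m=z^{-1}\sD_\tau^{m+1}.
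\]
The operator $S$ is symplectic, and
\begin{equation}\label{eq:S}
\nabla_aS=z^{-1}a*S,\qquad \nabla_aW_\tau(\bq,\bq)=\big(a*[S\bq]_0,[S\bq]_0\big),\qquad S\,\sD=\sD_\tau S .
\end{equation}
The first two identities follow from the genus zero topological recursion relation. The third follows from the first, the divisor equation and the dimension constraint for the Hodge grading (cf.\ \cite{Get}, \cite{Giv}).

For a function $G$ of $\bq$, set
\[
(\widehat S^{-1}G)(\bq)=e^{W_\tau(\bq,\bq)/2\hbar^2}\,G([S\bq]_+).
\]
The comparison of descendants and ancestors, due to Kontsevich and Manin \cite{KM}, says that a descendant insertion $\bt$ may be replaced by the ancestor insertion $[S\bt]_+$. It is an identity of classes on $\M_{g,n}$, so it remains valid after multiplication by $\Theta_{g,n}$. Since $[S\one]_+=\one$, we obtain
\begin{equation}\label{eq:DA-theta}
\mathcal D^\Theta=\widehat S^{-1}e^{\mathcal F^\Theta},\qquad \bq=\bt-\one .
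\end{equation}
For the ordinary potential the corresponding formula is (\cite{Giv}, \cite[Appendix 2]{CG})
\begin{equation}\label{eq:DA}
\mathcal D=e^{F_1(\tau)}\,\widehat S^{-1}e^{\mathcal F},\qquad \bq=\bt-z\one,
\end{equation}
where $F_1$ is the primary genus one potential.

The next lemma is the known ancestor form of the Virasoro operators (cf.\ \cite{DZ}, \cite{GZ}). We include the computation because the exact constant is needed.

\begin{lemma}\label{lem:conj}
As differential operators in $\bq$ and $\tau$,
\[
L_m\widehat S^{-1}=\widehat S^{-1}\big(\widehat{\ell^\tau_m}+\gamma_m\big),\qquad
\nabla_a\widehat S^{-1}=\widehat S^{-1}\big(\nabla_a+\widehat{z^{-1}a*}\big),
\]
where $\gamma_{-1}=0$ and
\[
\gamma_m=\frac{m+1}{16}\str U^m-\frac14\str(\mu M_m),\qquad m\ge0 .
\]
\end{lemma}

\begin{proof}
The second identity is the chain rule together with \eqref{eq:S}. Conjugation by $\widehat S$ takes $\widehat T$ to the quantization of $STS^{-1}$ plus a term independent of $\bq$ \cite{Giv}, and $S\ell_mS^{-1}=\ell_m^\tau$ by \eqref{eq:S}. Hence the first identity holds for some $\gamma_m$.

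The bracket $[L_{-1},L_{m+1}]=-(m+2)L_m$ now gives
\[
\big[\widehat{z^{-1}},\widehat{\ell^\tau_{m+1}}\big]=-(m+2)\big(\widehat{\ell^\tau_m}+\gamma_m\big).
\]
Apply both sides to the function $1$ and set $\bq=0$. On the left, the only contribution comes from the second order part of $\widehat{\ell^\tau_{m+1}}$ acting on $(q_0,q_0)/2\hbar^2$. We get $\frac12\str A=-(m+2)\gamma_m$, where $Aa=[\sD_\tau^{m+2}(az^{-1})]_1$. Exactly two of the factors $\sD_\tau$ raise the power of $z$, so
\[
A=\sum_{i+j+k=m}U^i\big(\mu+\tfrac12\big)U^j\big(\mu-\tfrac12\big)U^k .
\]
By cyclicity of the supertrace, and then by symmetrizing in $i$ and $j$,
\begin{align*}
\str A&=\sum_{i+j=m}(i+1)\Big(\str(U^i\mu U^j\mu)-\frac14\str U^m\Big)\\
&=\frac{m+2}2\sum_{i+j=m}\Big(\str(U^i\mu U^j\mu)-\frac14\str U^m\Big).
\end{align*}
This gives the stated value of $\gamma_m$.
\end{proof}

These operator identities do not depend on the point at which functions of $\bq$ are expanded. They therefore apply to both \eqref{eq:DA-theta} and \eqref{eq:DA}.

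\section{Virasoro constraints for the product with kappa classes}\label{sec:limit}

From now on, $X$ satisfies the Virasoro constraints. In this section we fix $m\ge-1$ and write $\ell=\ell_m^\tau$. Let $\sum V'\otimes V''$ be the finite sum \eqref{eq:V} for $T=\ell$, and put
\[
\mathcal N(G)=\partial_{[\ell\bt]_+}G+\frac{\hbar^2}2\sum\big(\partial_{V'}\partial_{V''}G+\partial_{V'}G\,\partial_{V''}G\big).
\]
The operator $\sD_\tau$ preserves $H[[z]]$ and reduces to $U$ modulo $z$. Hence $\ell$ maps $zH[[z]]$ to $H[[z]]$, and $\omega(\bq,\ell\bq)=(U^{m+1}q_0,q_0)$.

\subsection{The translated constraints}

\begin{proposition}\label{prop:K}
We have
\begin{equation}\label{eq:K}
\mathcal N(\mathcal F^K)+\frac{(U^{m+1}t_0,t_0)}{2\hbar^2}+\gamma_m=\partial_{\ell(zv\one)}\mathcal F^K .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:DA} and Lemma~\ref{lem:conj},
\begin{equation}\label{eq:ancvir}
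e^{-\mathcal F}\big(\widehat\ell+\gamma_m\big)e^{\mathcal F}=0,\qquad\bq=\bt-z\one .
\end{equation}
Let $y(z)=z-\eps zv(z)$, a series divisible by $z^2$. For a fixed genus and a fixed degree in $t_0,t_1$, the series $\mathcal F$ is a polynomial in $t_2,t_3,\dots$ for dimension reasons. We may therefore replace $\bt$ by $\bt+y\one$ in \eqref{eq:ancvir}.

Let $\pi_l\colon\M_{g,n+l}\to\M_{g,n}$ forget the last $l$ points. Since $1-y(z)/z=\exp(-\sum_is_i\eps^{-i}z^i)$, the standard relation between translations and kappa classes (cf.\ \cite{MZ}) reads
\[
\sum_{l\ge0}\frac1{l!}\pi_{l*}\prod_{j=1}^ly(\psi_{n+j})=\exp\Big(\sum_{i\ge1}s_i\eps^{-i}\kappa_i\Big).
\]
The new points carry the unit, so the Gromov--Witten class is pulled back by $\pi_l$. After multiplication by $\prod_jy(\psi_{n+j})$, the classes $\psi_1,\dots,\psi_n$ also agree with their pullbacks. There is no contribution with $2g-2+n\le0$: it would require $l\ge1$ and $2l\le3g-3+n+l$, whereas $3g-3+n\le0$ in these cases. Consequently
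\[
\mathcal F^K(\hbar,\bt)=\mathcal F(\eps\hbar,\eps\bt+y\one).
\]
This substitution sends $\bq$ to $\eps(\bt-zv\one)$. The operator \eqref{eq:quant} is invariant under simultaneous rescaling of $\bq$ and $\hbar$. Hence $(\widehat\ell+\gamma_m)e^{\mathcal F^K}=0$ with $\bq=\bt-zv\one$, which is \eqref{eq:K}.
\end{proof}

\subsection{The limit $\eps\to0$}
Only derivatives of $\mathcal F^K$ with respect to $\bt$ occur in \eqref{eq:K}. By Theorem~\ref{thm:CGG}, every coefficient of the left side is a polynomial in $\eps$. The vector $\ell(zv\one)$ on the right has poles of unbounded order in $\eps$. The next two lemmas compute the limit of that side.

\begin{lemma}\label{lem:ab}
There are polynomials $\mathbf a,\mathbf b\in H[z,\eps]$ such that
\[
\ell(zv\one)=v\mathbf a+\mathbf b,\qquad (\mathbf a+z\mathbf b)|_{\eps=0}=\sD_\tau^{m+1}\one .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:v}, we have $z^2\partial_z(zv)=\frac z2-\frac{\eps+z}2\,zv$. Thus, for $h\in H[z,\eps]$,
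\[
\sD_\tau(zvh)=zv\Big(\sD_\tau-\frac{\eps+z}2\Big)h+\frac z2h,\qquad \sD_\tau(zh)=z(\sD_\tau+z)h .
\]
It follows that $\sD_\tau^k(zv\one)=zv\mathbf a_k+z\mathbf b_k$, where $\mathbf a_0=\one$, $\mathbf b_0=0$ and
\[
\mathbf a_{k+1}=\Big(\sD_\tau-\frac{\eps+z}2\Big)\mathbf a_k,\qquad
\mathbf b_{k+1}=(\sD_\tau+z)\mathbf b_k+\frac12\mathbf a_k .
\]
These recursions give
\[
\mathbf a_{k+1}+z\mathbf b_{k+1}=\sD_\tau(\mathbf a_k+z\mathbf b_k)-\frac\eps2\mathbf a_k .
\]
So $\mathbf a=\mathbf a_{m+1}$ and $\mathbf b=\mathbf b_{m+1}$ have the required properties.
\end{proof}

We write $G_1\equiv G_2$ if $G_1-G_2$ is independent of $\bt$.

\begin{lemma}\label{lem:vac}
Let $a\in H$ and $k\ge0$. In $\partial_{z^kva}\mathcal F^K$, every coefficient of positive degree in $\bt$ is a polynomial in $\eps$. Setting $\eps=0$ in these coefficients gives
\[
\partial_{z^kva}\mathcal F^K\big|_{\eps=0}\equiv
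\begin{cases}
\partial_{z^{k-1}a}\mathcal F^\Theta,&k\ge1,\\[4pt]
\dfrac{(a*t_0,t_0)}{2\hbar^2}+\nabla_a\mathcal F^\Theta+\partial_{[z^{-1}a*\bt]_+}\mathcal F^\Theta,&k=0.
\end{cases}
\]
\end{lemma}

\begin{proof}
Consider the part of genus $g$ and degree $n\ge1$ in $\bt$. It is an integral over $\M_{g,n+1}$. If $(g,n)=(0,2)$, then $v(\psi_3)K_{0,3}=1$, and the contribution is $\delta_{k,0}(a*t_0,t_0)/2\hbar^2$.

In all other cases $2g-2+n>0$. By \eqref{eq:v}, the contribution is
\[
\frac{\hbar^{2g-2}}{n!}\int_{\M_{g,n+1}}\psi_{n+1}^k\,\pi^*K_{g,n}\cdot\Omega_{g,n+1}\big(\bt(\psi_1),\dots,\bt(\psi_n),a\big).
\]
By Theorem~\ref{thm:CGG} this is a polynomial in $\eps$, whose constant term is obtained by replacing $K_{g,n}$ with $\Theta_{g,n}$.

If $k\ge1$, then $\psi_{n+1}^k\pi^*\Theta_{g,n}=\psi_{n+1}^{k-1}\Theta_{g,n+1}$ by \eqref{eq:theta}, which proves the first case.

If $k=0$, substitute $\psi_i^r=\pi^*\psi_i^r+D_i\,\pi^*\psi_i^{r-1}$ for $r\ge1$. The sections are disjoint, so each nonzero term contains at most one $D_i$. By \eqref{eq:cohft} and the projection formula, the terms without a section give $\nabla_a\mathcal F^\Theta$. In the term containing $D_i$, the $i$-th insertion $\bt$ is replaced by $[z^{-1}a*\bt]_+$. Summing over $i$ proves the second case.
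\end{proof}

Define the operator
\[
\mathcal L_m=\widehat{\ell^\tau_m}-\widehat{z^{-1}U^{m+1}}+\gamma_m-\nabla_{E^{m+1}},\qquad \bq=\bt-\one .
\]

\begin{proposition}\label{prop:anc}
We have $\mathcal L_me^{\mathcal F^\Theta}=\sigma_me^{\mathcal F^\Theta}$.
\end{proposition}

\begin{proof}
Put $R=e^{-\mathcal F^\Theta}\mathcal L_me^{\mathcal F^\Theta}$. The terms of order $\hbar^{-2}$ in the two quantized operators cancel, and $[z^{-1}U^{m+1}\one]_+=0$. Hence
\begin{equation}\label{eq:R}
R=\mathcal N(\mathcal F^\Theta)-\partial_{[\ell\one]_+}\mathcal F^\Theta-\partial_{[z^{-1}U^{m+1}\bt]_+}\mathcal F^\Theta-\nabla_{E^{m+1}}\mathcal F^\Theta+\gamma_m .
\end{equation}

We first show that $R$ is independent of $\bt$. By Lemma~\ref{lem:ab}, at $\eps=0$ we have
\[
[\mathbf a]_0=E^{m+1},\qquad [z^{-1}\mathbf a]_++\mathbf b=[\ell\one]_+ .
\]
Apply Lemma~\ref{lem:vac} to each of the finitely many terms of $v\mathbf a$, and Theorem~\ref{thm:CGG} to $\partial_{\mathbf b}\mathcal F^K$. Modulo terms independent of $\bt$, the right side of \eqref{eq:K} at $\eps=0$ is
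\[
\frac{(U^{m+1}t_0,t_0)}{2\hbar^2}+\nabla_{E^{m+1}}\mathcal F^\Theta+\partial_{[z^{-1}U^{m+1}\bt]_+}\mathcal F^\Theta+\partial_{[\ell\one]_+}\mathcal F^\Theta .
\]
On the left side, $\mathcal N(\mathcal F^K)$ becomes $\mathcal N(\mathcal F^\Theta)$. Comparing with \eqref{eq:R}, we get $R\equiv0$.

Next we show that $R$ is independent of $\hbar$. This step replaces Theorem~\ref{thm:CGG} for unpointed curves. From \eqref{eq:cohft}, \eqref{eq:theta} and $\pi_*\psi_{n+1}=2g-2+n$ we obtain Norbury's dilaton equation
\begin{equation}\label{eq:dilaton}
\partial_\one\mathcal F^\Theta=(\partial_{\bt}+\hbar\partial_\hbar)\mathcal F^\Theta+\frac{\chi(X)}8 .
\end{equation}
It says that $e^{\mathcal F^\Theta}$ is an eigenvector of $\mathcal E=\partial_\bq+\hbar\partial_\hbar$, with eigenvalue $-\chi(X)/8$. The operator $\mathcal E$ generates the simultaneous rescaling of $\bq$ and $\hbar$, so it commutes with $\mathcal L_m$. Therefore $\mathcal ER=0$. Since $R$ is independent of $\bt$, this means $\hbar\partial_\hbar R=0$.

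It remains to compute the coefficient of $\hbar^0$ in \eqref{eq:R} at $\bt=0$. The genus zero part of $\mathcal F^\Theta$ vanishes, and its genus one part vanishes at $\bt=0$. Thus only $\gamma_m$ and the second term of \eqref{eq:R} contribute. As $\Theta_{1,1}$ has top degree,
\[
R=\gamma_m-\frac18\str\big([\ell\one]_0*\big).
\]
Finally,
\[
[\ell\one]_0=\sum_{i+j=m}U^i\big(\mu+\tfrac12\big)U^j\one=M_m\one+\frac{m+1}2E^m,
\]
where both sides are zero for $m=-1$. The terms containing $\str U^m$ cancel, and $R=\sigma_m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Lemma~\ref{lem:conj} gives
\[
\big(L_m^\Theta-\nabla_{E^{m+1}}\big)\widehat S^{-1}=\widehat S^{-1}\mathcal L_m .
\]
Apply this to $e^{\mathcal F^\Theta}$, and use \eqref{eq:DA-theta} and Proposition~\ref{prop:anc}. \qed

\section{Constraints at a fixed base point}\label{sec:closed}

In this section $\tau$ is even. Then $U$ preserves parity, and its matrix entries lie in a commutative ring.

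\subsection{Proof of Theorem~\ref{thm:closed}}
For $f=\sum_kf_kx^k$, put $M_f=\sum_kf_kM_{k-1}$ and $\sigma_f=\sum_kf_k\sigma_{k-1}$.

\begin{lemma}\label{lem:CH}
If $P$ divides $f$, then $M_f=0$, and hence $\sigma_f=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:cm}, we have $M_f=\frac{d}{ds}f(U+s\mu)\big|_{s=0}$. Let $P_s(x)=\det(x-U-s\mu)$. The adjoint of $U+s\mu$ for the Poincar\'e pairing is $U-s\mu$. Therefore $P_s=P_{-s}$, and $P_s=P+O(s^2)$. By the Cayley--Hamilton theorem,
\[
P(U+s\mu)=P_s(U+s\mu)+O(s^2)=O(s^2).
\]
The same is then true for every multiple of $P$.
\end{proof}

Theorem~\ref{thm:main} gives
\[
(\mathcal D^\Theta)^{-1}L_f^\Theta\mathcal D^\Theta=\nabla_{f(U)\one}\log\mathcal D^\Theta+\sigma_f .
\]
If $f(U)=0$, the right side is $\sigma_f$. Conversely, by \eqref{eq:DTheta}, \eqref{eq:theta} and \eqref{eq:S}, the coefficient of $\hbar^{-2}$ on the right is
\[
\tfrac12\big(f(U)[S\bq]_0,[S\bq]_0\big).
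\]
On the locus $t_1=t_2=\dots=0$ this equals $\frac12(f(U)q_0,q_0)$, which is independent of $t_0$ only if $f(U)=0$. This proves (1). Part (2) follows from (1), the Cayley--Hamilton theorem and Lemma~\ref{lem:CH}. \qed

The characteristic polynomial cannot be replaced by the minimal polynomial in (2). For a K3 surface at $\tau=0$, we have $U=0$ and $\str\mu^2=4$. Taking $f=x$, we find $\sigma_f=-1+3=2$.

\subsection{Proof of Theorem~\ref{thm:recon}}
For $h_1,\dots,h_n\in H[z]$, denote the ancestor invariants by
\[
\langle h_1,\dots,h_n\rangle_g=\int_{\M_{g,n}}\Theta_{g,n}\cdot\Omega_{g,n}\big(h_1(\psi_1),\dots,h_n(\psi_n)\big).
\]
They vanish in genus zero, and unstable invariants are zero by convention. Since $\Theta_{g,n}$ has degree $\dim\M_{g,n}-(g-1)$, they also vanish if some $h_i$ is divisible by $z^g$.

Let $P$ divide $f$, and put $\ell_f=z^{-1}f(\sD_\tau)$. This operator preserves $H[z]$, because $f(U)=0$. Let $\sum V'\otimes V''$ be the tensor \eqref{eq:V} for $T=\ell_f$. By Proposition~\ref{prop:anc} and Lemma~\ref{lem:CH}, the operator $\widehat{\ell_f}+\frac1{16}\str f'(U)$ annihilates $e^{\mathcal F^\Theta}$. Taking coefficients, for $g\ge1$ and $n\ge0$ we obtain
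\begin{align}\label{eq:rec}
\langle\ell_f\one,h_1,\dots,h_n\rangle_g
={}&\sum_{i=1}^n\langle h_1,\dots,\ell_fh_i,\dots,h_n\rangle_g
+\frac12\sum\langle V',V'',h_1,\dots,h_n\rangle_{g-1}\nonumber\\
&+\frac12\sum\sum_{\substack{g_1+g_2=g,\ g_1,g_2\ge1\\ I\sqcup J=\{1,\dots,n\}}}\langle V',h_I\rangle_{g_1}\langle V'',h_J\rangle_{g_2}
+\frac{\delta_{g,1}\delta_{n,0}}{16}\str f'(U).
\end{align}
Every invariant on the right has either smaller genus, or the same genus and fewer insertions. The identity is linear in $f/P$, so it remains valid after extending scalars.

\begin{lemma}\label{lem:span}
Let $u$ be a simple root of $P$, with eigenvector $e$. Let $P_u(x)=P(x)/(x-u)$ and $f(x)=(x-u)^{k+1}P_u(x)^{k+2}$, where $k\ge0$. Then
\[
\ell_f\one=c\,ez^k+O(z^{k+1})\qquad\text{with }c\ne0 .
\]
\end{lemma}

\begin{proof}
The generalized eigenspaces of $U$ are mutually orthogonal and are graded by parity. Hence $(e,e)\ne0$ and $e$ is even. It follows that $(e,\mu e)=0$. The projection onto the line spanned by $e$ is a polynomial in $U$, so it is quantum multiplication by the projection of $\one$. In particular the projection of $\one$ is nonzero, and we normalize $e$ to be this vector.

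The operator $\sD_\tau$ acts on $H[z]/z^{k+2}H[z]$. It preserves the filtration by powers of $z$ and acts as $U$ on each graded piece. Its generalized eigenspace for $u$ therefore has a basis
\[
e_j=ez^j+b_jz^{j+1}+\cdots,\qquad 0\le j\le k+1 .
\]
For $j\le k$, the vector $(\sD_\tau-u)e_j$ is a combination of $e_{j+1},\dots,e_{k+1}$. Its coefficient of $z^{j+1}$, namely
\[
\big(j+\tfrac12+\mu\big)e+(U-u)b_j,
\]
is thus a multiple of $e$. Pairing with $e$ shows that the multiple is $j+\frac12$.

Since the filtration has length $k+2$, the operator $P_u(\sD_\tau)^{k+2}$ kills all the other generalized eigenspaces. It sends $\one$ to $P_u(u)^{k+2}e_0$ plus a combination of $e_1,\dots,e_{k+1}$. Hence
\[
f(\sD_\tau)\one=P_u(u)^{k+2}\prod_{j=0}^k\big(j+\tfrac12\big)\,ez^{k+1}+O(z^{k+2}),
\]
which proves the lemma.
\end{proof}

By Lemma~\ref{lem:span} and elimination in increasing powers of $z$,
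\[
H[z]=\{\ell_f\one:\ P\text{ divides }f\}+H'[z]+z^gH[z].
\]
Given an invariant of genus $g$ with $n\ge1$ insertions, decompose each insertion in this way. A term with an insertion in $z^gH[z]$ vanishes. A term with an insertion $\ell_f\one$ is reduced by \eqref{eq:rec}. The remaining term has all its insertions in $H'[z]$. The theorem follows for $n\ge1$ by lexicographic induction on $(g,n)$. For $n=0$ and $g\ge2$, equation \eqref{eq:dilaton} gives $\langle\ \rangle_g=\langle\one\rangle_g/(2g-2)$. \qed

\subsection{Application: invariants in genus two}
Take $\tau=0$, and set $Q=1$ in the two examples below. For $a,b\in H$ we have
\[
\langle a\rangle_1=\tfrac18\str(a*),\qquad\langle a,b\rangle_1=\tfrac18\str\big((a*b)*\big).
\]
For $g=2$ and $n=0$, equation \eqref{eq:rec} becomes
\begin{equation}\label{eq:g2}
\langle\ell_f\one\rangle_2=\frac12\sum\big(\langle V',V''\rangle_1+\langle V'\rangle_1\langle V''\rangle_1\big).
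\end{equation}
Only the component $V_{00}\in H\otimes H$ of $\sum V'\otimes V''$ contributes. We denote the hyperplane class by $p$.

For $\mathbb P^1$ we have $P=x^2-4$. Modulo $z^2$,
\[
\begin{array}{lll}
f=xP:&\ell_f\one=4\cdot\one+4pz,&V_{00}=2\,p\otimes p,\\[2pt]
f=x^3P:&\ell_f\one=16\cdot\one+40pz,&V_{00}=8\cdot\one\otimes\one+16\,p\otimes p .
\end{array}
\]
The right sides of \eqref{eq:g2} are $\frac14$ and $\frac{13}4$. Hence $\langle\one\rangle_2=-\frac1{32}$ and $\langle pz\rangle_2=\frac3{32}$. The dilaton equation gives $\langle\ \rangle_2=-\frac1{64}$, in agreement with the value that Norbury obtained from the Legendre ensemble \cite{Nor2}.

For $\mathbb P^2$ we have $P=x^3-27$. The choices $f=P$ and $f=x^3P$ give
\[
\frac{27}2\langle p^2\rangle_2-\frac34\langle pz\rangle_2=-\frac{351}{512},\qquad
\frac{729}2\langle p^2\rangle_2+\frac{1053}2\langle pz\rangle_2=\frac{12393}{128}.
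\]
Therefore $\langle pz\rangle_2=\frac{27}{128}$ and
\[
\int_{[\M_{2,1}(\mathbb P^2,1)]^{\rm vir}}\St^*\Theta_{2,1}\cdot\ev_1^*[\mathrm{pt}]=\langle p^2\rangle_2=-\frac5{128}.
\]
The first of these values can be checked directly, since the degree zero part of $\Omega_{2,1}(p)$ is $9$ and $\int_{\M_{2,1}}\Theta_{2,1}\psi_1=\frac3{128}$.

\end{document}
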